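\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\edgebicut}{\textsc{Edge\-Bi\-Cut}}
\newcommand{\lincut}{\textsc{$(s,*,t)$-Edge\-Lin\-3\-Cut}}
\newcommand{\din}{d^{in}}
\newcommand{\F}{\mathcal{F}}

\title{Global bicut from cuts with few terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global bicut asks for a cheapest set of arcs whose deletion leaves some two nodes of a digraph unable to reach each other. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu proved that it admits a $(2-1/448)$-approximation. We give a short proof of a stronger bound.
\begin{enumerate}
\item Minimum cuts with at most two sources and two sinks, together with their pairwise unions and intersections, yield a $5/3$-approximation. Allowing $p-1$ terminals on each side yields the factor $1+2/p$.
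\item The same argument yields the factor $1+1/p$ for linear $3$-cut with a free middle terminal.
\end{enumerate}
Cong, Xu and Yu recently solved both problems exactly, by a considerably longer argument. Our proof consists of one count of arcs and one extremal choice. The only outside fact it uses is that a minimum cut can be found in polynomial time.
\end{abstract}

\section{Introduction}

A cut problem can become easier when the algorithm is allowed to choose the terminals. In undirected graphs, separating three given nodes is NP-hard \cite{DJPSY94}, whereas a cheapest partition into three parts can be found in polynomial time \cite{GH94}. This note gives a simple explanation of a similar gap in directed graphs. Throughout, arcs have non-negative rational costs.

\medskip
\noindent{\bf Bicut.}
A \emph{bicut} for two distinct nodes $s,t$ is a set of arcs that meets every $s\to t$ path and every $t\to s$ path. When $s$ and $t$ are given, the union of two minimum cuts is a $2$-approximation, and no better constant is possible under the Unique Games Conjecture \cite{CM17,Lee17}. In the global problem, \edgebicut, we seek a cheapest bicut over all choices of $s$ and $t$. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu showed that this freedom helps.

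\begin{theorem}[{\cite[Theorem 1.4]{BCKLX16}; see also \cite{BCKLX19}}]\label{thm:old}
\edgebicut\ can be approximated within $2-1/448$ in polynomial time.
\end{theorem}

\noindent{\bf Results for bicut.}
We prove the following statement. Its case $p=3$ has factor $5/3$ and therefore implies Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every fixed integer $p\ge 2$, \edgebicut\ has a deterministic polynomial-time $(1+2/p)$-approximation algorithm. On a digraph with $n$ nodes, it computes $O(n^{2p-2})$ minimum cuts and compares $O(n^{4p-4})$ candidate solutions.
\end{theorem}

An optimal bicut is the union of two directed cuts. If both are minimum cuts between small sets of terminals, we find them by enumeration. If one is not, the attempt to pin it down by adding terminals produces $p$ cheap cuts, each of which misplaces a different terminal. Uncrossing these gives two cuts that are small modifications of one cheap cut, and together they form a good bicut.

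\subsection{Additional Result on a Sub-problem}

The algorithm of \cite{BCKLX16} relies on an auxiliary problem, \lincut. Here $s$ and $t$ are given, and we must choose a third node $r$ and a cheapest set of arcs meeting all $s\to r$, $r\to t$ and $s\to t$ paths. We do not need this problem, but our proof applies to it as well. The case $p=2$ below recovers the $3/2$-approximation of \cite[Theorem 1.7]{BCKLX16}.

\begin{theorem}\label{thm:lin}
For every fixed integer $p\ge 2$, \lincut\ has a deterministic polynomial-time $(1+1/p)$-approximation algorithm.
\end{theorem}

\subsection{Related Work}

The original proof of Theorem~\ref{thm:old} guesses six nodes and calls algorithms for double cut and for \lincut. Its analysis has four cases, the last of which requires a chain of estimates on six classes of arcs. The $\sqrt2$-approximation for linear $3$-cut \cite{BCKM20} later lowered the resulting factor to about $1.9973$, as recorded in \cite{CXY26}.

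Cong, Xu and Yu \cite{CXY26} recently gave an exact polynomial-time algorithm for surjective minimum violation on every fixed bounded poset. It covers both problems considered here, so their guarantee is stronger than ours; our contribution is the simplicity of the proof. They use a min--max theorem on source location, an argument in a residual network, and a comparison between the connectivity inside an optimal class and the excess of the optimum over a terminal cut. From these they build a list of candidate classes, guessing over a thousand terminals in the case of bicut, and they finish with a submodular labeling problem.

Our method descends from work on undirected cuts. Recovering a part of an optimal solution as a minimum cut with few terminals goes back to Goldschmidt and Hochbaum \cite{GH94}, and terminal cuts are also central to \cite{CXY26}. The closest argument is that of Beideman, Chandrasekaran and Wang \cite{BCW22}, who show that a near-minimum cut of an undirected graph is determined by few terminals. They drop one terminal at a time and apply an uncrossing lemma due to Kamidoi, Yoshida and Nagamochi \cite{KYN07} and to Chandrasekaran and Chekuri \cite{CC20}. Lemma~\ref{lem:union} is a directed counterpart of that lemma and uses the same partition of the nodes. In undirected graphs the uncrossing ends in a contradiction. In digraphs it need not, and we observe that it produces a nearly optimal bicut instead. Our step of adding one misplaced terminal resembles the basis exchange for LP-type problems \cite{SW92}.

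\subsection{Preliminaries}

Let $D=(V,E)$ be a digraph with $V=\{1,\dots,n\}$ and $n\ge2$. By scaling, we assume that the costs are integers. We write $\delta^{in}(S)$ for the set of arcs entering $S\subseteq V$, and $\din(S)$ for their total cost, the \emph{in-degree} of $S$. For disjoint $X,Y\subseteq V$, the total cost of the arcs from $X$ to $Y$ is $d(X,Y)$.

Following \cite{BCKLX16}, we call $A,B\subseteq V$ \emph{uncomparable} if neither contains the other, and we let $\beta(A,B)$ be the cost of $\delta^{in}(A)\cup\delta^{in}(B)$. As noted there, \edgebicut\ amounts to minimizing $\beta(A,B)$ over uncomparable pairs. Indeed, for such a pair, $\delta^{in}(A)\cup\delta^{in}(B)$ is a bicut for any $s\in A\setminus B$ and $t\in B\setminus A$. Conversely, let $F$ be a bicut for $s,t$, and let $A$ and $B$ be the sets of nodes that reach $s$ and $t$, respectively, in $D-F$. Then $A,B$ are uncomparable and $\delta^{in}(A)\cup\delta^{in}(B)\subseteq F$.

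For disjoint, possibly empty, sets $P,Q\subseteq V$, a \emph{$(P,Q)$-set} is a subset of $V$ that avoids $P$ and contains $Q$. Let $\lambda(P,Q)$ be the least in-degree of a $(P,Q)$-set. To break ties, put
\[
f(S):=\din(S)+\sum_{i\in S}2^{-i}.
\]
Distinct sets have distinct values of $f$, and $\din(S)=\lfloor f(S)\rfloor$. Let $C(P,Q)$ be the $(P,Q)$-set minimizing $f$; its in-degree is $\lambda(P,Q)$. It is the sink side of a single minimum cut: add a source with an arc of cost $2^{-i}$ to each node $i$, add a sink, and merge $P$ into the source and $Q$ into the sink.

\section{Approximation for \edgebicut}\label{sec:bicut}

Fix $p\ge2$. We first show how to uncross $p$ cheap cuts, each of which misplaces one terminal.

\begin{lemma}\label{lem:union}
Let $P,Q\subseteq V$ be disjoint, with $|P|=p$, and let $\lambda:=\lambda(P,Q)$. Suppose that for each $u\in P$ we have a $(P-u,Q)$-set $S_u$ with $u\in S_u$ and $\din(S_u)\le\lambda$. Then the sets $A_u:=\bigcup_{w\in P-u}S_w$, for $u\in P$, are pairwise uncomparable, and two of them satisfy $\beta(A_u,A_v)\le(1+2/p)\lambda$.
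\end{lemma}

\begin{proof}
The sets are uncomparable because $A_u\cap P=P-u$.

Let $h(x)$ be the number of sets $S_u$ containing the node $x$, and let $L_j:=\{x:h(x)\ge j\}$ for $1\le j\le p$. Let $Y_u:=S_u\setminus L_2$ consist of the nodes that lie in $S_u$ only. The sets $Y_u$ partition $L_1\setminus L_2$, and $A_u=L_1\setminus Y_u$. Let $\gamma$ be the total cost of the arcs joining two different sets $Y_u$.

An arc $(x,y)$ enters exactly $\max\{h(y)-h(x),0\}$ of the sets $L_j$, and it enters at least that many of the sets $S_u$. An arc counted in $\gamma$ enters no $L_j$, but it does enter some $S_u$. Therefore
\[
\gamma+\sum_{j=1}^p\din(L_j)\ \le\ \sum_{u\in P}\din(S_u)\ \le\ p\lambda .
\]
Since $h=1$ on $P$ and $h=p$ on $Q$, each of $L_2,\dots,L_p$ is a $(P,Q)$-set and has in-degree at least $\lambda$. Writing $a:=\din(L_1)$, we obtain
\[
a\le\lambda\qquad\text{and}\qquad \gamma+a+\din(L_2)\le2\lambda .
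\]
Let $b_u:=d(Y_u,A_u)$. An arc from $Y_u$ to $A_u$ either is counted in $\gamma$ or enters $L_2$, so
\begin{equation}\label{eq:sum}
\sum_{u\in P}b_u\ \le\ \gamma+\din(L_2)\ \le\ 2\lambda-a .
\end{equation}
Finally, an arc entering $A_u$ either enters $L_1$ or starts in $Y_u$. If $b_u$ and $b_v$ are the two smallest terms in \eqref{eq:sum}, then
\[
\beta(A_u,A_v)\ \le\ a+b_u+b_v\ \le\ a+\frac2p(2\lambda-a)
\ =\ \Big(1-\frac2p\Big)a+\frac{4\lambda}p\ \le\ \Big(1+\frac2p\Big)\lambda .\qedhere
\]
\end{proof}

Reversing all arcs and complementing all node sets preserves in-degrees, values of $\beta$, and uncomparability. It exchanges $(P,Q)$-sets with $(Q,P)$-sets, and unions with intersections. Thus Lemma~\ref{lem:union}, applied to the reversed digraph, reads as follows.

\begin{lemma}\label{lem:inter}
Let $P,Q\subseteq V$ be disjoint, with $|Q|=p$, and let $\lambda:=\lambda(P,Q)$. Suppose that for each $u\in Q$ we have a $(P,Q-u)$-set $S_u$ with $u\notin S_u$ and $\din(S_u)\le\lambda$. Then the conclusion of Lemma~\ref{lem:union} holds for the sets $A_u:=\bigcap_{w\in Q-u}S_w$, for $u\in Q$.
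\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the following algorithm, $P$ and $Q$ range over disjoint subsets of $V$.

\medskip
\hrule
\smallskip
\noindent\textbf{Approximation Algorithm for \edgebicut}
\smallskip
\hrule
\begin{enumerate}
\item Compute $\F:=\{C(P,Q):|P|,|Q|\le p-1\}$. List all pairs of members of $\F$.
\item For all $P,Q$ with $|P|=p$ and $|Q|\le p-1$, list all pairs among the sets
$\bigcup_{w\in P-u}C(P-w,Q)$, where $u\in P$.
\item For all $P,Q$ with $|P|\le p-1$ and $|Q|=p$, list all pairs among the sets
$\bigcap_{w\in Q-u}C(P,Q-w)$, where $u\in Q$.
\item Return a listed uncomparable pair with the least value of $\beta$.
\end{enumerate}
\hrule
\medskip

Step 1 computes $O(n^{2p-2})$ minimum cuts and lists $O(n^{4p-4})$ pairs. Steps 2 and 3 use only members of $\F$ and list $O(n^{2p-1})$ further pairs. This gives the stated bounds.

Let $(A,B)$ be an optimal pair. If $A,B\in\F$, it is listed in Step 1. So assume, without loss of generality, that $A\notin\F$.

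Call $(P,Q)$ \emph{admissible} if $A$ is a $(P,Q)$-set and $|P|,|Q|\le p-1$; for example, $(\emptyset,\emptyset)$ is admissible. Choose an admissible pair $(P_0,Q_0)$ for which $C_0:=C(P_0,Q_0)$ has the \emph{largest} value of $f$. Since $C_0\in\F$, some node $z$ lies in exactly one of $A$ and $C_0$. Add $z$ to $P_0$ if $z\notin A$, and to $Q_0$ if $z\in A$, and call the resulting pair $(P,Q)$. Then $A$ is a $(P,Q)$-set and $C_0$ is not. In particular, $C(P,Q)$ is a $(P_0,Q_0)$-set different from $C_0$, so
\[
f(C(P,Q))>f(C_0).
\]
Hence $(P,Q)$ is not admissible, which means that the side that received $z$ has exactly $p$ nodes.

Removing any node $u$ from that side gives an admissible pair. Let $S_u$ be the corresponding set, $C(P-u,Q)$ or $C(P,Q-u)$. By the choice of $C_0$,
\[
f(S_u)\le f(C_0)<f(C(P,Q)).
\]
It follows that $\din(S_u)\le\lambda(P,Q)$ and that $S_u$ is not a $(P,Q)$-set. The only terminal that $S_u$ can misplace is $u$, so $u\in S_u$ when $z\in P$, and $u\notin S_u$ when $z\in Q$. These are the hypotheses of Lemma~\ref{lem:union} and Lemma~\ref{lem:inter}, respectively. Thus Step 2 or Step 3 lists an uncomparable pair of cost at most
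\[
\Big(1+\frac2p\Big)\lambda(P,Q)\ \le\ \Big(1+\frac2p\Big)\din(A)\ \le\ \Big(1+\frac2p\Big)\beta(A,B).\qedhere
\]
\end{proof}

\section{The \textsc{EdgeLin3Cut} problem}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
As observed in \cite{BCKLX16}, the task is to minimize $\beta(A,B)$ subject to $t\in A\subsetneq B\subseteq V-s$. Indeed, for such a pair, $\delta^{in}(A)\cup\delta^{in}(B)$ is feasible with any $r\in B\setminus A$. Conversely, if $F$ is feasible with middle node $r$, let $A$ consist of the nodes that reach $t$ in $D-F$, and $B$ of those that reach $r$ or $t$. This pair satisfies the constraint, and every arc entering $A$ or $B$ lies in $F$.

Repeat Section~\ref{sec:bicut} with $P,Q\subseteq V\setminus\{s,t\}$, and require in addition that every $(P,Q)$-set contain $t$ and avoid $s$. The sets $L_j$ and $A_u$ inherit this property from the sets $S_u$, so the proof of Lemma~\ref{lem:union} is unchanged. In that proof $A_u\subsetneq L_1$, and if $b_u$ is the smallest term in \eqref{eq:sum}, then
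\[
\beta(A_u,L_1)\ \le\ a+b_u\ \le\ a+\frac1p(2\lambda-a)\ \le\ \Big(1+\frac1p\Big)\lambda .
\]
By reversal, which also exchanges $s$ and $t$, the same bound holds in Lemma~\ref{lem:inter} for one of the pairs $\big(\bigcap_{w\in Q}S_w,\,A_u\big)$.

List these two kinds of pairs in Steps 2 and 3, respectively, and return the cheapest listed pair in which one set strictly contains the other. If both members of an optimal pair lie in $\F$, it is listed in Step 1. Otherwise, apply the extremal choice in the proof of Theorem~\ref{thm:main} to a member outside $\F$. That member has in-degree at most the optimum, so some listed feasible pair costs at most $1+1/p$ times the optimum.
\end{proof}

\end{document}
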